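\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2pc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
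\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Mint}{\mathcal{M}^{\mathrm{int}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LT}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\begin{abstract}
Daniels proved that Shimura varieties attached to tori have, at parahoric level, integral models which are canonical in the sense of Pappas and Rapoport. We give a short proof, for all tori and all primes, without prismatic $F$-crystals, Breuil--Kisin modules or Rapoport--Zink spaces. Up to an unramified twist, the required shtuka is given on each affinoid perfectoid by a trivial torsor whose Frobenius is the inverse reflex norm of a normalized equation for the leg. An infinite product shows that this does not depend on the equation. The same product identifies the result with the universal local shtuka and supplies its de Rham period.
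\end{abstract}

\title[The Pappas--Rapoport conjecture for tori]{A short proof of the Pappas--Rapoport conjecture for Shimura varieties of toral type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Pappas and Rapoport \cite{PR} proposed to single out the integral models of a Shimura variety at parahoric level by a $p$-adic shtuka that they should carry. For Shimura varieties attached to tori, the existence of such models is a theorem of Daniels \cite{Dan}. In this note we prove that theorem by writing the shtuka down.

At hyperspecial level, integral models are characterized by smoothness and an extension property, see \cite{Kis10}. At parahoric level they are usually singular, and the shtuka takes over the role of smoothness by prescribing the complete local rings. Pappas and Rapoport showed that their conditions determine the models, and they verified the conditions in most cases of Hodge type. The Hodge and toral cases are the two inputs from which Daniels and Youcis \cite{DY} deduce their results for abelian type.

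Let $(\eT,X)$ be a Shimura datum with $\eT$ a torus, let $\mu$ be its cocharacter, and let $E$ be the completion of its reflex field at a place above $p$. Write $\eT^c$ for the maximal cuspidal quotient of $\eT$ and $\mu^c$ for the induced cocharacter. Let $\cT$ and $\cT^c$ be the parahoric $\bZ_p$-models of the two tori. We consider levels $\eK=\cT(\bZ_p)\eK^p$ with $\eK^p$ neat. The covers of $\Sh_\eK=\Sh_\eK(\eT,X)_E$ obtained by shrinking the level at $p$ give a $\cT^c(\bZ_p)$-torsor, and hence a $\cT^c$-shtuka $\sP_{\eK,E}$. A system $(\sS_\eK)_{\eK^p}$ of normal flat $\cO_E$-models is \emph{canonical} if
\begin{enumerate}[(a)]
\item it has the extension property for discrete valuation rings of mixed characteristic, and its prime-to-$p$ Hecke maps are finite \'etale;
\item each $\sP_{\eK,E}$ is the generic fiber of a shtuka $\sP_\eK$ on $\sS_\eK$;
\item at each geometric point of the special fiber, the completion of $(\sS_\eK,\sP_\eK)$ is isomorphic to that of an integral local Shimura variety with its universal shtuka.
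\end{enumerate}
The precise formulation is in Section \ref{sub-conj}. We have $\Sh_\eK=\coprod_i\Spec F_i$ for finitely many finite extensions $F_i/E$, and we put $\sS_\eK=\coprod_i\Spec\cO_{F_i}$.

\begin{introthm}[Daniels]\label{thm-A}
The system $(\sS_\eK)_{\eK^p}$ is canonical.
\end{introthm}

The difficulty lies in (b) and (c). For (b), Daniels constructs a functor from crystalline representations with values in a parahoric group to shtukas. It rests on the Bhatt--Scholze classification of crystalline lattices \cite{BS}, on Kisin's theory \cite{Kis06,Kis10}, and on Ansch\"utz's theorem on torsors over punctured spectra \cite{Ans}. For (c), he uses the invariance of formal completions under ad-isomorphisms \cite[Prop.~5.3.1]{PRloc} to pass to a Rapoport--Zink space, where he compares two shtukas by prismatic Dieudonn\'e theory \cite{ALB,DLMS}. The later approaches at hyperspecial level \cite{IKY,MY} are also prismatic.

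We replace all of this by the following local statement. Let $\chi:\Gamma_E\to\cO_E^\times$ be the Lubin--Tate character of a uniformizer of $E$.

\begin{introthm}\label{thm-B}
Let $T$ be a torus over $\bQ_p$ with parahoric model $\cT$. Let $\mu$ be a cocharacter of $T$ defined over a finite extension $E$ of $\bQ_p$, and let $N_\mu:\Res_{E/\bQ_p}\bG_m\to T$ be its reflex norm. There is a $\cT$-shtuka $\sL_\mu$ over $\Spd\cO_E$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item A $\cT$-shtuka $\sP$ is bounded by $\mu$ if and only if $\sP\otimes\sL_\mu^{-1}$ has no leg.
\item Let $b\in T(\breve\bQ_p)$ describe the special fiber of $\sL_\mu$. The completion of $\Mint_{\cT,b,\mu}$ at its base point is $\Spd\cO_{\breve E}$, and the universal shtuka on it is $\sL_\mu$.
\item Let $F/E$ be finite, and let $\rho:\Gamma_F\to\cT(\bZ_p)$ be a continuous character that agrees with $N_\mu\circ\chi$ on inertia. Then $\rho$ is de Rham, and its shtuka over $\Spd F$ is the generic fiber of an unramified twist of $\sL_\mu$ over $\Spd\cO_F$.
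\end{enumerate}
\end{introthm}

The three parts are Propositions \ref{prop-bounded}, \ref{prop-M} and \ref{prop-twist}. By class field theory, the fields $F_i$ are unramified over $E$, and the characters of the Shimura tower are of the kind considered in (iii). So (b) follows from (iii) and (i). The twist disappears over $\cO_{\breve E}$, and therefore (c) follows from (ii).

Here is the construction. Over an affinoid perfectoid $\Spa(R,R^+)$ with an untilt over $\cO_E$, the kernel of $W(R^+)\otimes\cO_E\to R^{\sharp+}$ has a generator $\xi$, and we take the trivial torsor with Frobenius $N_\mu(\xi)^{-1}\phi$. We require $\xi$ to reduce to a fixed element $\beta$ modulo $W(R^{\circ\circ})$. For two such generators the product $\prod_{n\ge0}\phi^n(\xi/\xi')$ converges, and it gives a canonical isomorphism between the two shtukas. The product $\prod_{n\geq0}\phi^n(\xi/\beta)$ converges away from $p=0$. It gives the framing needed for (ii) and, with a Lubin--Tate coordinate, the period needed for (iii).

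Beyond the basic formalism of shtukas, we quote only the description of shtukas with no leg (Proposition \ref{prop-nolegs}) and classical Lubin--Tate and class field theory. We use no result of \cite{Dan}. In particular, we neither use nor reprove the full faithfulness theorem of that paper, which concerns all parahoric groups and is of independent interest.

The ingredients have precedents. Passing to Lubin--Tate theory along the reflex norm is Daniels's method for (c). It is also how tori are treated on the generic fiber in \cite[\S3.1]{PR}, \cite{GlComp} and \cite[\S3]{DvHKZ}. The shtuka $\sL_\mu$ is a version of the Breuil--Kisin twist \cite[\S2]{BL}, and the idea of rigidifying at one point in order to invert $1-\phi$ occurs in Drinfeld's construction of that twist \cite[\S4.9]{Dri}. Infinite products like ours are familiar from \cite{Kis06} and \cite{FF}, and the element $u$ in Lemma \ref{lem-w} is taken from \cite[\S9]{Col} and \cite[\S1]{KR}. The local models and integral local Shimura varieties of tori are known as spaces, see \cite[\S21.3, \S25.2]{SW} and \cite{PRloc}. What we add is that one explicit shtuka both computes these spaces and serves as the global shtuka, so that no integral comparison theorem is needed.

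\subsection{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item $E$ is a finite extension of $\bQ_p$ with uniformizer $\pi$ and residue field $\bF_q$, $q=p^f$. We write $C$ for the completion of an algebraic closure $\bar E$, $k$ for its residue field, and $\breve E\subset C$ for the completed maximal unramified extension of $E$. For a finite extension $F\subset\bar E$ of $E$, we put $\Gamma_F=\Gal(\bar E/F)$.
\item For $a\in\cO_E$, let $\LT{a}(X)=aX+\cdots\in\cO_E[[X]]$ be multiplication by $a$ on the Lubin--Tate formal group with $\LT{\pi}(X)=\pi X+X^q$. The group $\Gamma_E$ acts on its Tate module through $\chi$.
\item Artin maps send uniformizers to geometric Frobenius elements, as in \cite{Dan}.
\item Tensor products of rings and modules are over $\bZ_p$ unless marked otherwise.
\end{itemize}

\section{Preliminaries}

In this section and the next, $T$ is a torus over $\bQ_p$ and $\mu$ is a cocharacter of $T_E$. We do not assume that $E$ is the smallest field of definition of $\mu$. The parahoric model $\cT$ is the identity component of the N\'eron model of $T$; it is smooth, affine and commutative. The \emph{reflex norm} is
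\[
N=N_\mu=\Nm_{E/\bQ_p}\circ\Res_{E/\bQ_p}(\mu):\ \Res_{E/\bQ_p}\bG_m\to T.
\]
Since $\Res_{\cO_E/\bZ_p}\bG_m$ is smooth with connected fibers, the N\'eron mapping property extends $N$ to $\Res_{\cO_E/\bZ_p}\bG_m\to\cT$. Thus we have homomorphisms
\begin{equation}\label{eq-N}
N:(B\otimes\cO_E)^\times\to\cT(B),
\end{equation}
functorial in the $\bZ_p$-algebra $B$.

\subsection{Recollections on shtukas}\label{sub-shtukas}
We specialize the definitions of \cite{SW} and \cite[\S\S2--3]{PR} to tori. A \emph{test object} is an affinoid perfectoid $S=\Spa(R,R^+)$ of characteristic $p$ with a map to $\Spd\cO_E$, that is, with an untilt $S^\sharp=\Spa(R^\sharp,R^{\sharp+})$ over $\cO_E$. The kernel of $\theta:W(R^+)\to R^{\sharp+}$ is generated by a nonzerodivisor
\[
d\in p+[\varpi]W(R^+),
\]
for a suitable pseudo-uniformizer $\varpi$ \cite[Lem.~6.2.8]{SW}. Let $\cY_{[0,\infty)}$ be the locus $[\varpi]\neq0$ in $\Spa W(R^+)$. Its open subsets $\cY_{(0,\infty)}$, $\cY_{[0,r]}$ and $\cY_{[r,\infty)}$ are defined by $p\ne0$, by $|p|^r\le|[\varpi]|$ and by $|[\varpi]|\le|p|^r$, for rational $r>0$. The divisor $d=0$ is $S^\sharp$. The completion along it is $B^+_\dR(R^\sharp)$, and $B_\dR(R^\sharp)=B_\dR^+(R^\sharp)[1/d]$. We write $\phi$ for Frobenius.

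A \emph{$\cT$-shtuka} over $S$ is a $\cT$-torsor $\sP$ on $\cY_{[0,\infty)}$ with an isomorphism $\phi_\sP:\phi^*\sP\to\sP$ away from $S^\sharp$ that is meromorphic along $S^\sharp$. It has \emph{no leg} if $\phi_\sP$ extends to an isomorphism everywhere. A shtuka over a $v$-sheaf over $\Spd\cO_E$ is a family of shtukas over the test objects mapping to it, compatible with pullback. As $\cT$ is commutative, shtukas have products $\sP\otimes\sP'$ and inverses $\sP^{-1}$.

For $g\in\cT(W(R^+)[1/d])$, let $\sP(g)$ be the trivial torsor with Frobenius $x\mapsto g\phi(x)$. Multiplication by $a\in\cT(W(R^+))$ is an isomorphism
\begin{equation}\label{eq-conj}
a:\sP(g)\xrightarrow{\ \sim\ }\sP(g\,a/\phi(a)).
\end{equation}
We use the same notation and formula over $\cY_{[r,\infty)}$.

Let $\Gr_\cT$ be the Beilinson--Drinfeld Grassmannian over $\Spd\cO_E$, the sheaf of groups associated with $S\mapsto\cT(B_\dR(R^\sharp))/\cT(B^+_\dR(R^\sharp))$. It is separated over $\Spd\cO_E$. Indeed, its unit section is closed, because $\cT$ is affine and it is a closed condition for an element of $B_\dR$ to lie in $B_\dR^+$ (cf.\ \cite[Lem.~19.1.4, Thm.~21.2.1]{SW}). If we trivialize $\sP$ and $\phi^*\sP$ over $B_\dR^+(R^\sharp)$, locally on $S$, then $\phi_\sP$ becomes an element of $\cT(B_\dR(R^\sharp))$. Its class
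\[
\inv(\sP)\in\Gr_\cT(S)
\]
is independent of the trivializations and multiplicative in $\sP$. It is trivial exactly when $\sP$ has no leg. The local model $\bM_{\cT,\mu}\subset\Gr_\cT$ is the closure of the section $\mu(d)$ over $\Spd E$, and $\sP$ is \emph{bounded by $\mu$} if $\inv(\sP)^{-1}\in\bM_{\cT,\mu}(S)$. The sign is that of \cite{PR} and \cite{Dan}, for which the fibers in characteristic $p$ give classes in $B(T,\mu^{-1})$.

Let $b\in T(\breve\bQ_p)$, and let $S$ lie over $\Spd\cO_{\breve E}$. A \emph{$b$-framing} of $\sP$ is a Frobenius-equivariant isomorphism $\sP(b)\to\sP$ over $\cY_{[r,\infty)}$, taken up to increasing $r$. The \emph{integral local Shimura variety} $\Mint_{\cT,b,\mu}$ is the $v$-sheaf over $\Spd\cO_{\breve E}$ of $b$-framed shtukas bounded by $\mu$ \cite[Def.~25.1.1]{SW}. Over $\Spd k$ we may take $d=p$, so $\sP(b)$ is a shtuka there. If it is bounded by $\mu$, then $x_0=(\sP(b),\id)\in\Mint_{\cT,b,\mu}(\Spd k)$ is the \emph{base point}. The \emph{completion} $(\Mint_{\cT,b,\mu})^\wedge_{/x_0}$ is the subsheaf of points that specialize to $x_0$. The specialization map is that of \cite{GlSp}; for the $v$-sheaf of a formal scheme it is the usual one.

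\subsection{Shtukas and local systems}
The next statement is standard, and it does not involve $\mu$.

\begin{prop}[Kedlaya--Liu, Scholze--Weinstein]\label{prop-nolegs}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\sP$ be a $\cT$-shtuka over a test object $S$. Suppose that $\sP$ has no leg or that $S^\sharp$ lies over $E$. Then the germs along $p=0$ of Frobenius-invariant sections of $\sP$ form a pro-\'etale $\cT(\bZ_p)$-torsor $\bP(\sP)$ on $S$. The functor $\sP\mapsto\bP(\sP)$ is an equivalence from shtukas with no leg to such torsors.
\item The sheaf of $1$-framed $\cT$-shtukas with no leg is the constant sheaf on the discrete set $T(\bQ_p)/\cT(\bZ_p)$, and $(\sP(1),\id)$ corresponds to the trivial coset.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[Thm.~8.5.3]{KL} and \cite[Prop.~22.6.1]{SW}. Part (ii) is \cite[Prop.~23.2.1]{SW}; it follows from (i) because the $1$-framings of $\sP(1)$ form the sheaf $\underline{T(\bQ_p)}$.
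\end{proof}

We write $\sE(\bP)$ for the shtuka with no leg corresponding to a torsor $\bP$. Since invariant sections can be multiplied, $\sP\mapsto\bP(\sP)$ respects products.

Let $F/E$ be finite. A pro-\'etale $\cT(\bZ_p)$-torsor $\bP$ over $\Spd F$ is determined up to isomorphism by its \emph{character} $\rho:\Gamma_F\to\cT(\bZ_p)$, where $\gamma(x)=x\rho(\gamma)$ for $x\in\bP(C)$. For a representation $V$ of $T$ over $\bQ_p$, let $V_\rho$ be the resulting representation of $\Gamma_F$. Put $B_\dR^+=B_\dR^+(C)$ and $B_\dR=B_\dR(C)$.

Suppose that $\bP=\bP(\sP)$ for a shtuka $\sP$ over $\Spd F$. Evaluate $\sP$ on $\Spa C^\flat$, and let $\sV$ be the vector bundle on $\cY_{(0,\infty)}$ attached to $V$. Invariant sections extend by Frobenius to a neighborhood of the leg, and they identify the completed stalk of $\sV$ at the leg with $V_\rho\otimes B_\dR^+$. The completed stalk of $\phi^*\sV$ is carried by $\phi_\sP$ to the lattice
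\begin{equation}\label{eq-Xi}
\Xi_V=\inv(\sP)\cdot(V_\rho\otimes B_\dR^+)\subset V_\rho\otimes B_\dR .
\end{equation}
The torsor $\bP$ and these lattices determine $\sP$ \cite[Prop.~2.5.1]{PR}. Over a point, the construction of \cite[Prop.~2.6.3, Def.~2.6.6]{PR} reads as follows.

\begin{Def}\label{def-assoc}
The shtuka $\sP$ is \emph{associated with} $\bP$, or with $\rho$, if $\bP(\sP)\cong\bP$, every $V_\rho$ is de Rham, and $\Xi_V=D_\dR(V_\rho)\otimes_FB_\dR^+$ for every $V$.
\end{Def}

Since $B_\dR^{\Gamma_F}=F$, the last two conditions together say that every $\Xi_V$ has a $B_\dR^+$-basis of $\Gamma_F$-invariant vectors.

\section{Reflex norms and shtukas}

\subsection{From cocharacters to shtukas}
Let $S$ be a test object, and put
\[
A=W(R^+)\otimes\cO_E,\qquad J=W(R^{\circ\circ})\otimes\cO_E,
\]
where $W(R^{\circ\circ})$ is the ideal of Witt vectors with topologically nilpotent coordinates. Extend $\phi$ and $\theta$ to $\cO_E$-linear maps $\phi:A\to A$ and $\theta_E:A\to R^{\sharp+}$. The $(p,[\varpi])$-adic topology on $W(R^+)$ is that of coordinatewise convergence. Hence $J$ is a closed ideal of topologically nilpotent elements of the complete ring $A$, and
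\begin{equation}\label{eq-contract}
\phi^n(j)\to0\quad\text{as }n\to\infty,\qquad\text{for all }j\in J.
\end{equation}
The ring $A/J=W(R^+/R^{\circ\circ})\otimes\cO_E$ has no $p$-torsion, since $R^+/R^{\circ\circ}$ is perfect.

The map $W(\bF_q)\subset\cO_E\to R^{\sharp+}$ lifts uniquely along $\theta$, so $A$ is an algebra over $W(\bF_q)\otimes\cO_E\cong\cO_E^f$. Let $e$ be the idempotent of the factor given by the multiplication map $W(\bF_q)\otimes\cO_E\to\cO_E$. Then $\theta_E(e)=1$ and $eA=W(R^+)\otimes_{W(\bF_q)}\cO_E$. The idempotents $e,\phi(e),\dots,\phi^{f-1}(e)$ are orthogonal with sum $1$. Define
\[
\beta=\pi e+(1-e),\qquad \Sigma_S=\{\xi\in\beta+J:\ \theta_E(\xi)=0\}.
\]
Note that $\beta$ divides $p$ and that $\theta_E(\beta)=\pi$.

\begin{lemma}\label{lem-xi}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The set $\Sigma_S$ is nonempty, and the group $1+J$ acts simply transitively on it. Every $\xi\in\Sigma_S$ generates $\ker\theta_E$, and in particular divides $d$.
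\item The map $h\mapsto h/\phi(h)$ is an automorphism of $1+J$, with inverse $c\mapsto\prod_{n\ge0}\phi^n(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Being topologically nilpotent, $\pi$ is divisible in $R^{\sharp+}$ by $\theta([\varpi^{1/p^n}])$ for large $n$. So $\pi=\theta(y)$ for some $y\in W(R^{\circ\circ})$, and $\xi_0=\beta-y$ lies in $\Sigma_S$. Let $Q\in W(\bF_q)[X]$ be the Eisenstein polynomial of $\pi$. Since $1-y$ is a unit,
\[
A/\xi_0=eA/(\pi-y)=W(R^+)/Q(y).
\]
As $\theta(Q(y))=0$, we can write $Q(y)=gd$. Modulo $W(R^{\circ\circ})$ this reads $Q(0)=gp$, so $g$ is a unit. Hence $A/\xi_0=R^{\sharp+}$. Thus $\xi_0$ generates $\ker\theta_E$; it divides $d$, and so is a nonzerodivisor. Finally, $\beta$ is a nonzerodivisor in $A/J$, so a multiple $c\xi_0$ lies in $\beta+J$ if and only if $c\in1+J$.

(ii) By \eqref{eq-contract} the product converges in $1+J$, and both composites telescope to the identity.
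\end{proof}

For $\xi\in\Sigma_S$ we have $\xi\in A[1/d]^\times$, so \eqref{eq-N} gives a shtuka $\sP(N(\xi)^{-1})$ over $S$. For $\xi,\xi'\in\Sigma_S$, let
\begin{equation}\label{eq-h}
h_{\xi',\xi}=\prod_{n\geq0}\phi^n(\xi/\xi')
\end{equation}
be the unique $h\in1+J$ with $h/\phi(h)=\xi/\xi'$. By \eqref{eq-conj} it defines an isomorphism
\begin{equation}\label{eq-trans}
N(h_{\xi',\xi}):\sP(N(\xi)^{-1})\xrightarrow{\ \sim\ }\sP(N(\xi')^{-1}),
\end{equation}
and $h_{\xi'',\xi'}h_{\xi',\xi}=h_{\xi'',\xi}$. A morphism of test objects $S'\to S$ induces a continuous map of the rings $A$ that respects $\phi$, $\theta_E$, $J$ and $\beta$. It therefore sends $\Sigma_S$ to $\Sigma_{S'}$ and respects \eqref{eq-h}. This justifies the following definition.

\begin{Def}
Let $\sL=\sL_\mu$ be the $\cT$-shtuka over $\Spd\cO_E$ whose value on $S$ is obtained by identifying the shtukas $\sP(N(\xi)^{-1})$, $\xi\in\Sigma_S$, along \eqref{eq-trans}. We call $\sP(N(\xi)^{-1})$ the \emph{chart} $\xi$.
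\end{Def}

\begin{prop}\label{prop-bounded}
A $\cT$-shtuka $\sP$ over a test object is bounded by $\mu$ if and only if $\sP\otimes\sL^{-1}$ has no leg.
\end{prop}
\begin{proof}
Consider the section $s=\inv(\sL)^{-1}$ of $\Gr_\cT\to\Spd\cO_E$. On $S$ it is the class of $N(\xi)$, for any $\xi\in\Sigma_S$.

Suppose that $S^\sharp$ lies over $E$. Then $B=B^+_\dR(R^\sharp)$ is an $E$-algebra, and $B\otimes\cO_E=B\times B'$, where the first projection is multiplication. By Lemma \ref{lem-xi}, $\xi$ generates the kernel $dB\times B'$ of the map to $R^\sharp$. So $\xi$ is a unit multiple of $(d,1)$, and $N(d,1)=\mu(d)$ by the definition of $N$. Thus $s$ extends the section $\mu(d)$ over $\Spd E$.

Now $s$ is a closed immersion because $\Gr_\cT$ is separated, and $\Spd E$ is dense in $\Spd\cO_E$ \cite[Lem.~2.17]{AGLR}. Hence $\bM_{\cT,\mu}$ is the image of $s$. So $\sP$ is bounded by $\mu$ if and only if $\inv(\sP)=\inv(\sL)$.
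\end{proof}

The proof shows that $\bM_{\cT,\mu}$ is the only section extending $\mu(d)$. In particular $\bM_{\cT,\mu}$ and $\Mint_{\cT,b,\mu}$ are the base changes of the objects defined using the reflex field of $\mu$.

\subsection{The integral local Shimura variety}
From now on let
\[
b=N(\beta)^{-1}\in T(W(\bF_q)[1/p])\subset T(\breve\bQ_p).
\]
If $S$ lies over $\Spd k$, then $\pi=0$ in $R^{\sharp+}$, so $\beta\in\Sigma_S$. The chart $\beta$ gives
\begin{equation}\label{eq-special}
\sL|_{\Spd k}=\sP(b).
\end{equation}

\begin{lemma}\label{lem-lambda}
Let $S$ be a test object and $\xi\in\Sigma_S$. The product
\[
\lambda_\xi=\prod_{n\geq0}\phi^n(\xi/\beta)
\]
converges in $\cO(\cY_{(0,\infty)})\otimes\cO_E$. It is invertible at every point at which no $\phi^n(d)$ with $n\geq0$ vanishes, and in particular on $\cY_{[r,\infty)}$ for $r>1$. Moreover
\begin{equation}\label{eq-lambda}
\lambda_\xi=(\xi/\beta)\,\phi(\lambda_\xi),\qquad \lambda_\xi=h_{\xi',\xi}\,\lambda_{\xi'}.
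\end{equation}
\end{lemma}
\begin{proof}
Since $\beta$ divides $p$, we have $\xi/\beta=1+j/p$ with $j\in J$. By \eqref{eq-contract}, the factors $1+\phi^n(j)/p$ tend to $1$ over each open affinoid of $\cY_{(0,\infty)}$. So the product converges there, and a sufficiently distant tail of it is a unit. The $n$th factor divides $\phi^n(d)$, which gives the criterion for invertibility. For $n\ge0$ we have $\phi^n(d)\in p+[\varpi]W(R^+)$, and such an element has no zero on $\cY_{[r,\infty)}$ when $r>1$. The identities \eqref{eq-lambda} are immediate from the product formulas.
\end{proof}

\begin{prop}\label{prop-M}
There is an isomorphism
\[
\Mint_{\cT,b,\mu}\cong\coprod_{T(\bQ_p)/\cT(\bZ_p)}\Spd\cO_{\breve E}
\]
over $\Spd\cO_{\breve E}$. The completion $(\Mint_{\cT,b,\mu})^\wedge_{/x_0}$ is the summand of the trivial coset, and the universal shtuka on this summand is $\sL$.
\end{prop}
\begin{proof}
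By \eqref{eq-conj} and the first identity in \eqref{eq-lambda}, multiplication by $N(\lambda_\xi)^{-1}$ is an isomorphism $\sP(b)\to\sP(N(\xi)^{-1})$ over $\cY_{[r,\infty)}$, for $r>1$. By the second identity, these isomorphisms are compatible with \eqref{eq-trans}. They commute with pullback, so they define a $b$-framing $\iota$ of $\sL$ over $\Spd\cO_{\breve E}$.

By Proposition \ref{prop-bounded}, taking the product with $(\sL,\iota)$ is an isomorphism from the sheaf of $1$-framed shtukas with no leg onto $\Mint_{\cT,b,\mu}$. Proposition \ref{prop-nolegs}(ii) now gives the decomposition, and the summand of the trivial coset is the section $(\sL,\iota)$. Since $\lambda_\beta=1$, this section restricts to $x_0=(\sP(b),\id)$ over $\Spd k$. Every summand specializes to its own closed point, so this one is the completion at $x_0$.
\end{proof}

\subsection{The generic fiber}
In this subsection $S=\Spa(C^\flat,\cO_C^\flat)$, with untilt $C$. The group $\Gamma_E$ acts $\cO_E$-linearly on $A$. The action fixes $e$ and commutes with $\phi$ and $\theta_E$.

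\begin{lemma}\label{lem-w}
There exist $\xi\in\Sigma_S$ and a nonzerodivisor $w\in J$ such that $w$ is invertible on $\cY_{[0,r]}$ for small $r$, and
\[
\phi(w)=\xi w,\qquad \gamma(w)=\LT{\chi(\gamma)}(w)\quad\text{for all }\gamma\in\Gamma_E.
\]
\end{lemma}
\begin{proof}
The ring $eA$ is complete for the ideal $\fa=\ker(eA\to\cO_C/\pi)=(\pi,[\pi^\flat])$, where $\pi^\flat$ is a compatible system of $p$-power roots of $\pi$. Call a sequence $(x_n)_{n\ge0}$ \emph{compatible} if $\LT{\pi}(x_{n+1})=x_n$ for all $n$. If $x\equiv x'$ modulo $\fa^m$ with $m\ge1$, then $\LT\pi(x)\equiv\LT\pi(x')$ modulo $\fa^{m+1}$. Hence two compatible sequences in $eA$ that agree modulo $\fa$ are equal.

Choose a compatible sequence $(\epsilon_n)$ in $\cO_C$ with $\epsilon_0^{q-1}=-\pi$. It generates the Tate module of the Lubin--Tate group, so $\gamma(\epsilon_n)=\LT{\chi(\gamma)}(\epsilon_n)$. Lift $\epsilon_n$ to $\hat\epsilon_n\in eA$. By the congruence above, the limits
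\[
u_n=\lim_{m\to\infty}\LT{\pi^m}(\hat\epsilon_{n+m})
\]
exist. They form a compatible sequence of topologically nilpotent elements, with $\theta_E(u_n)=\epsilon_n$. The compatible sequences $(\phi^f(u_n))$ and $(\LT\pi(u_n))$ agree modulo $\pi$. The compatible sequences $(\gamma(u_n))$ and $(\LT{\chi(\gamma)}(u_n))$ have the same image under $\theta_E$. So $u=u_0$ satisfies
\begin{equation}\label{eq-u}
\phi^f(u)=\pi u+u^q,\qquad\gamma(u)=\LT{\chi(\gamma)}(u).
\end{equation}
The image of $u$ in $eA/eJ=\cO_{\breve E}$ lies in the maximal ideal. There $\phi^f$ preserves valuations, while $\LT\pi$ raises the valuation of every nonzero element. Hence $u\in J$.

Now put
\[
\xi=\beta+u^{q-1},\qquad w=u+\phi(u)+\dots+\phi^{f-1}(u).
\]
Then $\theta_E(\xi)=\pi+\epsilon_0^{q-1}=0$, so $\xi\in\Sigma_S$. The terms of $w$ lie in the distinct factors $\phi^i(e)A$ of $A$, so the two required identities follow from \eqref{eq-u}.

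Finally, $\pi$ does not divide $\epsilon_1$, so $u\equiv u_1^q$ is nonzero in the domain $eA/\pi=\cO_C^\flat$. Thus $w$ becomes a unit in $C^\flat\otimes\cO_E$, and its norm from $A$ to $W(\cO_C^\flat)$ lies in $[c]+pW(\cO_C^\flat)$ for some $c\ne0$. Such an element is a nonzerodivisor and is invertible on $\cY_{[0,r]}$ for small $r$. The same then holds for $w$.
\end{proof}

We fix $\xi$ and $w$ as in the lemma.

\begin{lemma}\label{lem-period}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The torsor $\bP(\sL|_{\Spd E})$ has character $N\circ\chi$.
\item The image $t$ of $w\lambda_\xi$ in $B_\dR^+\otimes\cO_E$ is a unit multiple of $\xi$, and $\gamma(t)=\chi(\gamma)t$ for all $\gamma\in\Gamma_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma_E$. The power series $\LT{\chi(\gamma)}$ has linear term $\chi(\gamma)X$, so $\gamma(w)=\chi(\gamma)hw$ with $h\in1+wA\subset1+J$. Substituting this in $\phi(\gamma(w))=\gamma(\xi)\gamma(w)$ and cancelling $w$ gives $h/\phi(h)=\xi/\gamma(\xi)$. By Lemma \ref{lem-xi}(ii) we get $h=h_{\gamma(\xi),\xi}$, that is,
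\begin{equation}\label{eq-key}
\gamma(w)=h_{\gamma(\xi),\xi}\cdot\chi(\gamma)w .
\end{equation}

(i) Since $\xi^{-1}\phi(w)=w$, the section $N(w)$ of the chart $\xi$ is Frobenius-invariant. It is therefore a point of $\bP(\sL)(C)$. Its pullback by $\gamma$ is the section $N(\gamma(w))$ of the chart $\gamma(\xi)$. By \eqref{eq-trans} and \eqref{eq-key}, this is the section $N(w)N(\chi(\gamma))$ of the chart $\xi$.

(ii) We have $\gamma(\lambda_\xi)=\lambda_{\gamma(\xi)}$, so $\gamma(t)=\chi(\gamma)t$ by \eqref{eq-lambda} and \eqref{eq-key}. Iterating $w=\phi^{-1}(\xi w)$ gives, for every $m\geq1$,
\[
w\lambda_\xi=\frac{\xi}{\beta}\cdot\phi(\lambda_\xi)\cdot\phi^{-m}(w)\cdot\prod_{n=1}^m\phi^{-n}(\xi).
\]
Frobenius multiplies the radius $\log|[\varpi]|/\log|p|$ by $p$. Hence no $\phi^n(d)$ with $n\neq0$ vanishes at the point $S^\sharp$. So $\phi(\lambda_\xi)$ is invertible at $S^\sharp$ by Lemma \ref{lem-lambda}, and so is each $\phi^{-n}(\xi)$. The factor $\phi^{-m}(w)$ is invertible on $\cY_{[0,p^mr]}$, which contains $S^\sharp$ for large $m$. As $\beta$ divides $p$, it follows that $t$ is a unit multiple of $\xi$.
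\end{proof}

Let $F/E$ be finite. An unramified continuous character $\eta:\Gamma_F\to\cT(\bZ_p)$ defines a pro-\'etale $\cT(\bZ_p)$-torsor $\bP_\eta$ over $\Spec\cO_F$, and hence over $\Spd\cO_F$. The \emph{twist} of $\sL$ by $\eta$ is the shtuka $\sL\otimes\sE(\bP_\eta)$ over $\Spd\cO_F$. It is bounded by $\mu$, by Proposition \ref{prop-bounded}.

\begin{prop}\label{prop-twist}
Let $\rho:\Gamma_F\to\cT(\bZ_p)$ be a continuous character such that $\eta=\rho\cdot(N\circ\chi)^{-1}$ is unramified. Then the restriction $\sP$ of $\sL\otimes\sE(\bP_\eta)$ to $\Spd F$ is associated with $\rho$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-period}(i), the character of $\bP(\sP)$ is $(N\circ\chi)\eta=\rho$. By Lemma \ref{lem-period}(ii), the class $\inv(\sP)=\inv(\sL)$ is represented by $N(t)^{-1}\in T(B_\dR)$, and $\gamma(N(t))=N(\chi(\gamma))N(t)$. In view of \eqref{eq-Xi}, for every $V$ we obtain a $\Gamma_F$-equivariant isomorphism
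\[
N(t)^{-1}:V_\eta\otimes B_\dR^+\xrightarrow{\ \sim\ }\Xi_V .
\]
Since $V_\eta$ is unramified, $V_\eta\otimes\breve\bQ_p$ has a basis of invariant vectors, by Hilbert's Theorem 90 and successive approximation. As $\breve\bQ_p\subset B_\dR^+$, the lattice $\Xi_V$ has such a basis as well.
\end{proof}

This completes the proof of Theorem \ref{thm-B}.

\section{Shimura varieties of toral type}

\subsection{Shimura varieties and the Lubin--Tate character}
Let $(\eT,X)$ be a Shimura datum with $\eT$ a torus, with cocharacter $\mu$ and reflex field $\eE$. Fix an embedding $\bar\bQ\to\bar\bQ_p$. It determines a place $v$ of $\eE$, and we put $E=\eE_v$ and $T=\eT_{\bQ_p}$. For a compact open subgroup $\eK\subset\eT(\bA_f)$, the canonical model is the finite \'etale $\eE$-scheme whose set of geometric points is
\[
\eT(\bQ)\backslash\eT(\bA_f)/\eK,
\]
with the following Galois action \cite[\S12]{Mil}. Put $r_\mu=\Nm_{\eE/\bQ}\circ\Res_{\eE/\bQ}(\mu)$. An automorphism that restricts to $\Art_\eE(s)$ on $\eE^\ab$, for $s\in\bA_\eE^\times$, acts as multiplication by the finite part of $r_\mu(s)$. We write $\Sh_\eK$ for the base change of this scheme to $E$.

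The next lemma is well known; compare \cite[Prop.~4.3.14]{KSZ} and \cite[\S4.4]{Dan}.

\begin{lemma}\label{lem-inertia}
For every $\eK$, an element $\gamma$ of the inertia subgroup of $\Gamma_E$ acts on $\Sh_\eK(\bar E)$ as multiplication by $N_\mu(\chi(\gamma))\in\cT(\bZ_p)\subset\eT(\bA_f)$.
\end{lemma}
\begin{proof}
By the theorem of Lubin and Tate \cite{LT}, in our normalization, $\gamma$ restricts to $\Art_E(\chi(\gamma))$ on $E^\ab$. Hence it restricts to $\Art_\eE(s)$ on $\eE^\ab$, where the id\`ele $s$ is $\chi(\gamma)$ at $v$ and $1$ elsewhere. The restriction of $r_\mu\otimes\bQ_p$ to the factor $\Res_{E/\bQ_p}\bG_m$ indexed by $v$ is $N_\mu$. So $r_\mu(s)$ is $N_\mu(\chi(\gamma))$ at $p$ and $1$ elsewhere. It lies in $\cT(\bZ_p)$ by \eqref{eq-N}.
\end{proof}

\subsection{The conjecture of Pappas and Rapoport}\label{sub-conj}
From now on $\eK=\eK_p\eK^p$, with $\eK_p=\cT(\bZ_p)$ and $\eK^p$ neat. Let $\eT^c$ be the largest quotient of $\eT$ whose $\bQ$-split and $\mathbb{R}$-split ranks agree. Let $\cT^c$ be the parahoric model of $T^c=\eT^c_{\bQ_p}$, and let $\mu^c$ be the image of $\mu$. The tower $\varprojlim_{\eK_p'\subset\eK_p}\Sh_{\eK_p'\eK^p}$ is a torsor over $\Sh_\eK$ under a quotient of $\eK_p$, through which $\eK_p\to\cT^c(\bZ_p)$ factors \cite[Lem.~1.5.7, \S1.5.8]{KSZ}. Its pushout is a pro-\'etale $\cT^c(\bZ_p)$-torsor $\bP_\eK$.

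By definition, $\sP_{\eK,E}$ is the shtuka associated with $\bP_\eK$ on each component of $\Sh_\eK$, in the sense of Definition \ref{def-assoc}. We need not assume that it exists, since this will come out of the proof.

Here is the toral case of \cite[Conj.~4.2.2]{PR}, in the form given in \cite[\S4.3]{Dan}, which allows $\eT\neq\eT^c$. As in Section \ref{sub-shtukas}, integral local Shimura varieties are taken over $\cO_{\breve E}$.

\begin{conj}[Pappas--Rapoport]\label{conj-PR}
The schemes $\Sh_\eK$ have normal flat models $\sS_\eK$ over $\cO_E$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Each $\sS_\eK$ is proper. For $g\in\eT(\bA_f^p)$ and $\eK'^p\subset\eK^p$, the Hecke map $[g]:\Sh_{\eK_p\eK'^p}\to\Sh_{\eK_p\eK^p}$ extends to a finite \'etale map of models. If $R$ is a discrete valuation ring of mixed characteristic $(0,p)$ over $\cO_E$, then
\[
\Big(\varprojlim_{\eK^p}\sS_\eK\Big)(R)=\Big(\varprojlim_{\eK^p}\Sh_\eK\Big)(R[1/p]).
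\]
\item There is a $\cT^c$-shtuka $\sP_\eK$ over $\sS_\eK^{\lozenge/}$, bounded by $\mu^c$, with generic fiber $\sP_{\eK,E}$.
\item Let $x\in\sS_\eK(k)$, and let $b_x\in T^c(\breve\bQ_p)$ be such that $x^*\sP_\eK\cong\sP(b_x)$. There is an isomorphism
\[
\Theta_x:(\Mint_{\cT^c,b_x,\mu^c})^\wedge_{/x_0}\xrightarrow{\ \sim\ }\big((\sS_\eK)^\wedge_{/x}\big)^\lozenge
\]
over $\Spd\cO_E$ such that $\Theta_x^*\sP_\eK$ is isomorphic to the universal shtuka.
\end{enumerate}
\end{conj}

The $v$-sheaf $\sS_\eK^{\lozenge/}$ is defined in \cite[Def.~2.1.9]{PR}. For the proper $\cO_E$-scheme $\coprod_i\Spec\cO_{F_i}$ it is $\coprod_i\Spd\cO_{F_i}$. In (c), $(\sS_\eK)^\wedge_{/x}$ is the completion of $\sS_\eK\otimes_{\cO_E}\cO_{\breve E}$ at $x$. The shtuka $x^*\sP_\eK$ amounts to a $\cT^c$-torsor over $W(k)$ with a Frobenius over $W(k)[1/p]$, and $b_x$ comes from a trivialization of this torsor \cite[Ex.~2.4.9]{PR}. The choice does not matter. Indeed, an isomorphism $\sP(b_x)\cong\sP(b_x')$ is given by an element of $\cT^c(W(k))$, and composing framings with it identifies the two moduli spaces, their base points and their universal shtukas.

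\subsection{Proof of Theorem \ref{thm-A}}
Write $\Sh_\eK=\coprod_i\Spec F_i$ with $F_i\subset\bar E$.

\begin{thm}\label{mainthm}
The models $\sS_\eK=\coprod_i\Spec\cO_{F_i}$ satisfy Conjecture \ref{conj-PR}.
\end{thm}
\begin{proof}
(a) Since $\eK$ contains $\cT(\bZ_p)$, inertia acts trivially on $\Sh_\eK(\bar E)$ by Lemma \ref{lem-inertia}. So each $F_i/E$ is unramified, and $\sS_\eK$ is finite \'etale over $\cO_E$. In particular it is normal, flat and proper. It is the normalization of $\Spec\cO_E$ in $\Sh_\eK$, so the Hecke maps extend, and any map between finite \'etale $\cO_E$-schemes is finite \'etale. Properness gives $\sS_\eK(R)=\Sh_\eK(R[1/p])$ at every level, and hence in the limit.

(b) By Lemma \ref{lem-inertia} at the levels $\eK_p'\eK^p$, inertia acts on the tower over $\Sh_\eK$ through the $\eK_p$-valued character $N_\mu\circ\chi$. The composite of $N_\mu$ with $T\to T^c$ is $N_{\mu^c}$. So the character $\rho_i:\Gamma_{F_i}\to\cT^c(\bZ_p)$ of $\bP_\eK$ over $\Spec F_i$ agrees with $N_{\mu^c}\circ\chi$ on inertia, and $\eta_i=\rho_i\cdot(N_{\mu^c}\circ\chi)^{-1}$ is unramified. Define
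\[
\sP_\eK|_{\Spd\cO_{F_i}}=\sL_{\mu^c}\otimes\sE(\bP_{\eta_i}).
\]
This shtuka is bounded by $\mu^c$ by Proposition \ref{prop-bounded}. Its generic fiber is associated with $\bP_\eK$ by Proposition \ref{prop-twist}, so it is $\sP_{\eK,E}$.

(c) As $\sS_\eK$ is \'etale over $\cO_E$, we have $(\sS_\eK)^\wedge_{/x}=\Spf\cO_{\breve E}$. Every pro-\'etale $\cT^c(\bZ_p)$-torsor over $\Spec\cO_{\breve E}$ is trivial, so $\sP_\eK$ restricts to $\sL_{\mu^c}$ on this completion. By \eqref{eq-special} we may take $b_x=N_{\mu^c}(\beta)^{-1}$. By Proposition \ref{prop-M}, the completion $(\Mint_{\cT^c,b_x,\mu^c})^\wedge_{/x_0}$ is also $\Spd\cO_{\breve E}$, and its universal shtuka is also $\sL_{\mu^c}$. So we can take $\Theta_x$ to be the identity of $\Spd\cO_{\breve E}$.
\end{proof}

\end{document}
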